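\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
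\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Congruences explained by weighted cranks]{The congruences explained by weighted cranks, for any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rolen, Tripp, Wagner, and Wilson showed that weighted sums of Andrews--Garvan cranks explain many Ramanujan-type congruences for $k$-colored partitions, and asked whether all of them can be explained at once. We determine which congruences these statistics explain, for every $k$ and for all primes $\ell$ outside a finite set that is independent of $k$. They are exactly the congruences for which $\ell\mid k+h$ with $h\in\{0,1,3,4,6,8,10,14\}$, and one choice of weights explains all of them. It follows that for almost all $k$, no weighted crank explains every congruence. The proof shows that a crank which explains an exceptional congruence comes from a theta quotient of weight one or two.
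\end{abstract}

\maketitle

\section{Introduction}
Ramanujan's congruences say that the partition numbers $p(5n+4)$, $p(7n+5)$, and $p(11n+6)$ are divisible by $5$, $7$, and $11$. Dyson \cite{Dyson} predicted that one statistic, the crank, should divide the partitions in each case into classes of equal size, and Andrews and Garvan \cite{AG} found it. With $q:=e^{2\pi i\tau}$, $\zeta:=e^{2\pi iz}$, and the usual convention for the partition of $1$, its generating function is
\[
\mathcal C(z;\tau):=\prod_{n\geq1}\frac{1-q^n}{(1-\zeta q^n)(1-\zeta^{-1}q^n)}.
\]

We study the same problem for the number $p_k(n)$ of $k$-colored partitions, defined by $\sum p_k(n)q^n=\prod(1-q^n)^{-k}$. Throughout, $\ell\geq5$ is prime. A \emph{Ramanujan-type congruence} is a congruence $p_k(\ell n+\delta)\equiv0\pmod\ell$ that holds for all $n$. There are elementary ones when $k\equiv0,-1,-3\pmod \ell$. The others are called exceptional, and Kiming and Olsson \cite{KO} proved that they satisfy $24\delta\equiv k\pmod\ell$. Apart from a few ``superexceptional'' examples, the known exceptional congruences come from the following result \cite{Boylan,LW}.

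\begin{Thm}[Boylan, Locus--Wagner]\label{known}
Suppose that $\ell\mid k+h$ and $24\delta\equiv k\pmod \ell$. Then $p_k(\ell n+\delta)\equiv0\pmod\ell$ in each of these cases:
\begin{enumerate}
\item $h\in\{4,8,14\}$ and $\ell\equiv2\pmod3$;
\item $h\in\{6,10\}$ and $\ell\equiv3\pmod4$;
\item $h=26$ and $\ell\equiv11\pmod{12}$.
\end{enumerate}
\end{Thm}

For a vector of integer weights $\ba=(a_1,\dots,a_{\lceil k/2\rceil})$, Rolen, Tripp, Wagner, and Wilson \cite{RTW} considered the \emph{weighted crank} $\sum_i a_i\operatorname{crank}(\lambda^{(i)})$ of a $k$-colored partition $(\lambda^{(1)},\dots,\lambda^{(k)})$. It has the generating function
\[
\mathcal C_k(\ba;z;\tau):=\mathcal C(0;\tau)^{\lfloor k/2\rfloor}\prod_{i=1}^{\lceil k/2\rceil}\mathcal C(a_iz;\tau).
\]
It \emph{explains} the congruence on $\ell n+\delta$ if it is equidistributed modulo $\ell$ there, that is, if the cyclotomic polynomial $\Phi_\ell(\zeta)$ divides $[q^{\ell n+\delta}]\,\mathcal C_k(\ba;z;\tau)$ for every $n$.

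The main theorem of \cite{RTW} gives weights that explain the congruences of Theorem~\ref{known}, with two exclusions. The cases $h=8$ and $h=14$ are not treated simultaneously, and the case $h=26$ is not treated. The authors ask whether these congruences and the superexceptional ones can be explained, and whether one family of cranks explains everything.

We say that a Ramanujan-type congruence for $p_k$ modulo $\ell$ is of \emph{Macdonald type} if $\ell\mid k+h$ for some $h\in\{0,1,3,4,6,8,10,14\}$. Our main result is the following.

\begin{Thm}\label{main}
\leavevmode
\begin{enumerate}
\item For every $k$ there are weights $a_1>\dots>a_{\lceil k/2\rceil}>0$ that simultaneously explain all congruences of Macdonald type for $p_k$.
\item There is an absolute constant $\ell_0$ with the following property. For every prime $\ell>\ell_0$, every $k\geq1$, and every $\ba$, each congruence modulo $\ell$ explained by $\mathcal C_k(\ba;z;\tau)$ is of Macdonald type.
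\end{enumerate}
\end{Thm}

Thus the first exclusion in \cite{RTW} can be removed, and for $\ell>\ell_0$ the second is forced for every $k$. Part (1) is a short deduction from \cite{RTW}. The substance of the theorem is part (2), in which no relation between $k$ and $\ell$ is assumed. This uniformity has the following consequence.

\begin{Cor}\label{density}
The integers $k$ for which some weighted crank explains all Ramanujan-type congruences for $p_k$ have density zero.
\end{Cor}

For fixed $\ell$, the number of different weighted cranks modulo $\ell$ tends to infinity with $k$. The first step towards Theorem~\ref{main} shows that almost none of this freedom can be used. It holds for every prime.

\begin{Thm}\label{rigid}
Let $\ell\geq5$, $\ell\nmid k$, and $24\delta\equiv k\pmod\ell$. If $\mathcal C_k(\ba;z;\tau)$ explains a congruence on $\ell n+\delta$, then the number of the integers $\pm a_1,\dots,\pm a_{\lceil k/2\rceil}$ in any residue class modulo $\ell$ differs from $k/\ell$ by less than $11$.
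\end{Thm}

\begin{rmk}
The proof of Theorem~\ref{main} uses a compactness argument and does not give a value for $\ell_0$. We make no claim that part (2) holds for small primes.
\end{rmk}

\begin{rmk}
Earlier statistics for colored partitions are due to Hammond and Lewis \cite{HL} and Garvan \cite{Garvan}. Bringmann, Gomez, Rolen, and Tripp \cite{BGRT} gave two further families of weights, which also omit $h=26$. Wagner \cite{Wagner} studied Jacobi forms with complex multiplication and used them to find cranks for other partition functions.
\end{rmk}

\begin{rmk}
Several ideas used below are borrowed. Theta quotients and their order function come from Gritsenko, Skoruppa, and Zagier \cite{GSZ}. Lemma~\ref{rankone} follows the principle, used by Bruinier and Ono \cite{BO}, that a quadratic condition on the support of a form of half-integral weight forces a Hecke eigenvalue that is too large. The character sum arguments go back to Davenport and Erd\H os \cite{DE} and Burgess \cite{Burgess}. We cross poles of Jacobi forms as in Zwegers \cite{Zwegers} and Dabholkar, Murthy, and Zagier \cite{DMZ}.
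\end{rmk}

Section~\ref{prelim} collects facts on theta blocks. In Section~\ref{weight} we attach a theta quotient to a crank and prove that its weight is $1$ or $2$. Section~\ref{wt2} treats weight $2$. The main results are proved in Section~\ref{proofs}, and Section~\ref{examples} contains examples.

\subsection{Questions for further study}
\begin{enumerate}
\item Which primes violate Theorem~\ref{main}\,(2)? By Theorem~\ref{rigid}, each prime has only finitely many cranks to be tested, up to complete systems of residues.
\item Does some natural statistic of another kind explain all congruences with $h=26$?
\item How small can the weights in Theorem~\ref{main}\,(1) be?
\end{enumerate}

\section{Preliminaries on theta blocks}\label{prelim}

Let $\eta$ be Dedekind's function, with multiplier $\epsilon$, and let
\[
\theta(z;\tau):=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-\zeta q^n)(1-\zeta^{-1}q^n).
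\]
For $\bz\in\C^r$ write $\bzeta^{\bx}:=e^{2\pi i\bx\cdot\bz}$. A \emph{theta quotient of rank $r$} is a function
\begin{equation}\label{quotient}
\phi(\bz;\tau)=\eta(\tau)^{2w}\prod_i\left(\frac{\theta(\alpha_i\cdot\bz;\tau)}{\eta(\tau)}\right)^{e_i}=\sum_{n\in n_0+\Z_{\geq0}}\phi_n(\bzeta)q^n.
\end{equation}
Here $w$ and the $e_i\ne0$ are integers, and the $\alpha_i\in2\Z^r$ are nonzero, distinct up to sign, and span $\Q^r$. We put
\[
N:=\sum e_i,\qquad h:=2w+2N,\qquad n_0:=\frac h{24},\qquad B(\bz):=\frac12\sum e_i(\alpha_i\cdot\bz)^2,
\]
and $B(\by,\bz):=B(\by+\bz)-B(\by)-B(\bz)$. Then $\phi$ is a meromorphic Jacobi form of weight $w$, index $B$, and character $\epsilon^h$; see \cite{EZ,GSZ}. In rank one we write $B(z)=mz^2$.

For generic $\by\in\R^r$, the form $\phi$ has a Fourier expansion on $\im\bz=\by\im\tau$, which we call the expansion at $\by$. To a monomial $q^n\bzeta^\bx$ we attach the function
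\[
\mathcal E(\by):=n+\bx\cdot\by+B(\by).
\]
By the product formula, the least value of $\mathcal E(\by)$ among the monomials in the expansion at $\by$ is
\[
\ord(\by):=\frac w{12}+\frac12\sum e_i\,\mathbb B(\alpha_i\cdot\by),\qquad \mathbb B(x):=\{x\}^2-\{x\}+\frac16 .
\]
If $\ord\geq0$ and there are no poles, then $\phi=\sum C(n,\bx)q^n\bzeta^\bx$ is a holomorphic Jacobi form. Its theta components are then modular forms of weight $w-r/2$ on a congruence subgroup. By Serre and Stark \cite{SS}, such forms of weight $1/2$ are combinations of unary theta series.

A \emph{coset} is a set $X=\by\tau+\by'+V\otimes\C$, where $\by,\by'\in\Q^r$ and $V\subset\R^r$ is a rational subspace. It is \emph{real} if we can take $\by=0$. Let $\mu(X)$ be the sum of the $e_i$ for which $\theta(\alpha_i\cdot\bz)$ vanishes on $X$. Replace these theta functions by $\eta^3$, translate by $\by\tau+\by'$ with the usual exponential factor, and restrict to $V\otimes\C$. This gives a meromorphic Jacobi form $\phi_X$ of weight $w+\mu(X)$ and index $B|_V$ on a congruence subgroup.

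If $X$ is a hyperplane, then $\mu(X)$ is the order of $\phi$ along $X$, and $\phi_X$ is essentially the leading Laurent coefficient. The group $\mathrm{SL}_2(\Z)$ acts on the pairs $(\by,\by')$ and preserves $\mu$. Using it, we can make any one rational linear form vanish at $\by$. In particular, every hyperplane is equivalent to a real one.

\begin{Lemma}\label{mult}
Suppose that $\ord\geq0$ and $h>0$. Then $\mu(X)\geq-w$ for every coset $X$. If equality holds, then $\ord$ vanishes on $\by+V$, the coset $X$ is not real, $B|_V=0$, and $\phi_X$ is constant.
\end{Lemma}

\begin{proof}
At a generic torsion point, $\phi_X$ specializes to a nonzero modular form of weight $w+\mu(X)$ whose orders at the cusps are values of $\ord$. So this weight is nonnegative, and if it is zero then these values vanish. In that case $\ord$ vanishes on $\by+V$ by continuity. Then $X$ is not real, since $\ord(0)=h/24$. Also $B|_V=0$, since $\ord-B$ is piecewise linear. A pole of $\phi_X$ would give a coset with $\mu<-w$. Hence $\phi_X$ is holomorphic of weight and index zero.
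\end{proof}

Define polynomials $D_j(x,t):=u^j+v^j$ and $U_j(x,t):=(u^{j+1}-v^{j+1})/(u-v)$, where $u+v=x$ and $uv=t$. Then $U_{-1}=0$ and $D_j=U_j-tU_{j-2}$. The next lemma is where $h=26$ is separated from the other values.

\begin{Lemma}\label{unary}
Let $\phi$ be a holomorphic theta quotient of rank one with $w\in\{1,2\}$ and $N\geq1$. If its theta components are combinations of unary theta series, then $h\in\{4,6,8,10,14\}$.
\end{Lemma}

\begin{proof}
Group the unary theta series according to the field $K=\Q(\sqrt{x^2-4mn})$ to which their nonconstant terms belong. This gives $\phi=\sum_K\phi_K$ with $\phi_K=\sum C_K(n,x)q^n\zeta^x$. Let $P_j=D_j$ if $w=1$ and $P_j=U_j$ if $w=2$, and put
\[
\xi_{j,K}:=\sum_{n,x}C_K(n,x)P_j(x,mn)q^n .
\]
For $j\geq1$ this is a combination of binary theta series with spherical coefficients. So it is a cusp form of weight $w+j$ with complex multiplication by $K$, and the spaces of such forms for different $K$ are linearly independent. As $\phi$ has the leading Taylor term $c\,\eta^hz^N$ with $c\neq0$, we get $\xi_{j,K}=0$ for $1\le j<N$, and $\sum_K\xi_{N,K}$ is a nonzero multiple of $\eta^h$.

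Thus $\eta^h$ is lacunary. By Serre \cite{Serre}, and since $h\geq4$ is even, $h\in\{4,6,8,10,14,26\}$. Serre also writes $\eta^{26}$ as the sum of a form with complex multiplication by $\Q(i)$ and one with complex multiplication by $\Q(\sqrt{-3})$, each having a nonzero coefficient of $q^{1/12}$.

Suppose that $h=26$. Then $\phi$ has no term $q^{1/12}$, so $C_K(1/12,x)=0$ unless $x^2-4mn=0$. If $w=2$, terms of discriminant zero do not occur. If $w=1$, then $N=12$, and $D_{12}=(m/12)^5D_2$ on these terms, while $\xi_{2,K}=0$. In both cases no $\xi_{N,K}$ has a term $q^{1/12}$, a contradiction.
\end{proof}

\begin{Lemma}\label{wt1}
A theta quotient with $w=1$, $N\geq1$, and $\ord\geq0$ has $h\in\{4,6,8,10,14\}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{mult} it has no real poles, and hence no poles. Restrict it to a generic rational line, and apply the Serre--Stark theorem and Lemma~\ref{unary}.
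\end{proof}

We also need a standard consequence of Weil's bound.

\begin{Lemma}\label{weil}
Fix $0<\epsilon<1$, let $H:=\lceil\ell^\epsilon\rceil$, and let $f\in\F_\ell[t]$ be quadratic with nonzero discriminant. Call $t\in\F_\ell$ \emph{bad} if at most $H/3$ of the values $f(t+1),\dots,f(t+H)$ are nonzero squares. Then the number of bad $t$ is $O_\epsilon(\sqrt\ell)$.
\end{Lemma}

\begin{proof}
No proper nonempty subset of $\F_\ell$ is invariant under a nonzero translation. So a product $\prod_i f(t+j_i)$ is a constant times a square only if each $j$ occurs an even number of times. Weil's bound therefore gives
\[
\sum_t\Bigl(\sum_{j\le H}\Bigl(\frac{f(t+j)}\ell\Bigr)\Bigr)^{2g}\ll_g\ell H^g+\sqrt\ell\,H^{2g}.
\]
Each bad $t$ contributes at least $(H/3-2)^{2g}$. Take $g\geq1/(2\epsilon)$.
\end{proof}

\section{The weight of a crank}\label{weight}

Let $\zeta_\ell:=e^{2\pi i/\ell}$. The exponents $n$ in \eqref{quotient} lie in $\frac1{12}\Z$, so we may reduce them modulo $\ell$.

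\begin{defn}
A theta quotient of rank one is \emph{admissible} at $\ell$ if $N\geq1$, the integers $h$ and $\alpha_i$ are prime to $\ell$, and $\phi_n(\zeta_\ell)=0$ whenever $n\equiv0\pmod\ell$.
\end{defn}

For such a quotient define $c(n,x)\in\Z_{(\ell)}$, for $x\in\F_\ell$, by $\phi_n(\zeta)\equiv\sum_xc(n,x)\zeta^x$ modulo $\zeta^\ell-1$. We will use the index-raising Hecke operator (\cite[\S4]{EZ}, and \cite[\S1]{GN} for characters). For a suitable sign,
\begin{equation}\label{hecke}
(\mathcal V\phi)(z;\tau):=\frac1\ell\sum_{b\bmod\ell}\phi\Bigl(z;\frac{\tau+12b}\ell\Bigr)\pm\ell^{w-1}\phi(\ell z;\ell\tau)
\end{equation}
is a meromorphic Jacobi form on $\mathrm{SL}_2(\Z)$ of weight $w$, index $m\ell$, and character $\epsilon^{h\ell}$. The first term equals $\sum_{n\equiv0}\phi_n(\zeta)q^{n/\ell}$.

\begin{Lemma}\label{support}
Let $\phi$ be admissible.
\begin{enumerate}
\item The form $\mathcal V\phi$ vanishes at all $\ell$-torsion points.
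\item We have $\ord(a/\ell)\geq h/(24\ell^2)$ for $\ell\nmid a$.
\item We have $\ell\nmid m$. If $\Delta:=x^2-4mn$ is a nonzero square modulo $\ell$, then $c(n,x)=0$. If $\Delta\equiv0$, then $\ell^{w-1}\mid c(n,x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Galois conjugation and $\phi(0;\tau)=0$, we have $(\mathcal V\phi)(a/\ell;\tau)=0$ for all $a$ and $\tau$. Modularity gives (1). Now let $\ell\nmid a$ and put $z=a\tau/\ell=a\tau_b-12ab/\ell$ in \eqref{hecke}, where $\tau_b=(\tau+12b)/\ell$. The elliptic transformation law gives
\[
\sum_nc(n,ma+n/a)\,q^{n/\ell}=\mp\ell^{w-1}q^{ma^2/\ell}\phi(a\tau;\ell\tau).
\]
The right side has order $\ell\ord(a/\ell)$, which proves (2). Its coefficients lie in $\ell^{w-1}\Z$ and are supported on $n\equiv ma^2$.

If $\ell\mid m$, it follows that $c(n_0,x)=0$ for all $x\ne0$. Since $\sum_xc(n_0,x)=0$, this contradicts $\phi_{n_0}(\zeta_\ell)\neq0$. Finally, suppose that $n\not\equiv0$ and that $\Delta$ is a square. Then $x=ma+n/a$ for some $a\neq0$, and $\Delta=(ma-n/a)^2$. This proves (3).
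\end{proof}

For the rest of the section, assume the hypotheses of Theorem~\ref{rigid}. We have
\begin{equation}\label{Fe}
\mathcal C_k(\ba;1/\ell;\tau)=F_e:=\prod_{n\geq1}\prod_{j\in\F_\ell}(1-\zeta_\ell^jq^n)^{e(j)},
\end{equation}
where $-e(j)$ counts the $\pm a_i$ congruent to $j$, except that $e(0)$ is increased by $1$ if $k$ is odd. Adding a constant to $e$ multiplies $F_e$ by an invertible series in $q^\ell$. So we may normalize $e$ so that
\[
e(0)=2w\ \text{ is even},\qquad 1\le N:=\tfrac12\textstyle\sum_{j\neq0}e(j)\le\ell-1 .
\]
Then
\[
\phi(z;\tau):=\eta^{2w}\prod_{j=2,4,\dots,\ell-1}\bigl(\theta(jz;\tau)/\eta\bigr)^{e(j)}
\]
is admissible, with $h=\sum e(j)\equiv-k\pmod\ell$.

The mean of $\ord(a/\ell)$ over $a\neq0$ is $(w-N/\ell)/12$, so Lemma~\ref{support}\,(2) gives $w\geq N/(\ell-1)$. Hence $w\geq1$. The moments $\sum_xc(n_0,x)x^j$ vanish modulo $\ell$ for $j<N$, but not for $j=N$. So $c(n_0,x)\not\equiv0$ for at least $N+1$ values of $x$, and Lemma~\ref{support}\,(3) gives
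\begin{equation}\label{Nbound}
N\le\tfrac{\ell+1}2,\qquad\text{and}\qquad N\le\tfrac{\ell-1}2\ \text{ if }w\geq2.
\end{equation}

We recall some facts from \cite{SwD}. We have $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2\pmod\ell$, and these two forms are coprime in $\F_\ell[E_4,E_6]$. Modular forms with congruent expansions differ in that ring by a power of $E_{\ell-1}$. The operator $\Theta:=q\,d/dq$ raises weights modulo $\ell$ by $\ell+1$. It follows that a homogeneous element of $\F_\ell[E_2,E_4,E_6]$ of weight at most $\ell-1$ is determined by its $q$-expansion. Indeed, in a relation involving $E_2$, the leading coefficient with respect to $E_2$ would be divisible by $E_{\ell-1}$.

\begin{Lemma}\label{modl}
If $w\geq2$, then $w\equiv2\pmod\ell$.
\end{Lemma}

\begin{proof}
The $\phi_n$ lie in $\Z_\ell[[\zeta-1]]$. For $P\in\Z[x,t]$ put
\[
P[\phi]:=\sum_n\bigl(P(\zeta\tfrac d{d\zeta},mn)\phi_n\bigr)(1)\,q^n\equiv\sum_{n,x}P(x,mn)c(n,x)q^n\pmod\ell .
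\]
Let $\upsilon_j:=U_j[\phi]$ and $T:=m\Theta$. Modulo $\ell$, the operator $T$ is invertible on series with no exponents $n\equiv0$. We have $\upsilon_j=0$ for $j<N$, and $\upsilon_N$ is an $\ell$-adic unit times $\eta^h$. By Lemma~\ref{support}, only pairs $(n,x)$ with $\Delta$ a nonsquare contribute modulo $\ell$. For these we have $v=u^\ell$ in the definition of $U_j$. Hence
\begin{equation}\label{reflect}
T^j\upsilon_{\ell-1-j}\equiv-\upsilon_j\quad(-1\le j\le\ell-1),\qquad \upsilon_{\ell-1+j}\equiv T\upsilon_{j-2}\quad(j\geq1).
\end{equation}

The quotient $\upsilon_j/\eta^h$ is a polynomial of weight $j-N$ in $E_2,E_4,E_6$. Let $\partial:=\frac{12}m\,\partial/\partial E_2$. The commutator $[\partial,T]$ multiplies a form by its weight, and the Taylor expansion of $\theta$ gives $\partial\phi=(2\pi iz)^2\phi$. Therefore $\partial(P[\phi])=(P_{uv}+(w-1)P_t)[\phi]$. Taking $P=D_j$, we find
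\begin{equation}\label{rec1}
\partial(\upsilon_j-T\upsilon_{j-2})=-j(w-1)\upsilon_{j-2},
\end{equation}
or equivalently
\begin{equation}\label{rec2}
\partial\upsilon_j=T\partial\upsilon_{j-2}-(j-1)(w-2)\upsilon_{j-2}.
\end{equation}
The form $\upsilon_{N+2}$ is a multiple of $E_2\eta^h$, so \eqref{rec2} gives
\[
\upsilon_{N+2}=\gamma T\upsilon_N,\qquad \gamma=-\frac{(N+1)(w-2)}{w+N},\qquad 1-\gamma=\frac{(N+2)(w-1)}{w+N}.
\]

Put $g:=\upsilon_{\ell-1-N}$ and $g':=\upsilon_{\ell-3-N}$. By \eqref{reflect} we have $g\not\equiv0$, $Tg'\equiv\gamma g$, and $\upsilon_{\ell+1-N}\equiv0$. After division by $\eta^h$ these congruences have weight at most $\ell-1$, so we may apply $\partial$ to them. Now \eqref{rec2} with $j=\ell+1-N$ and \eqref{rec1} with $j=\ell-1-N$ give
\[
T\partial g\equiv-N(w-2)g,\qquad (1-\gamma)\partial g\equiv(N+1)(w-1)g'.
\]
Apply $T$ to the second congruence and substitute the first. The result is
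\[
N(N+2)(w-1)(w-2)\equiv(N+1)^2(w-1)(w-2),
\]
and so $w\equiv1$ or $2$.

Suppose that $w\equiv1$, so that $T\partial g\equiv Ng$. Let $i$ be the degree of $g$ modulo $\ell$ in $E_2$. The weight of $g$ is congruent to $-N$, so the leading coefficients give $i(-N-i-1)\equiv N$. That is, $(i+1)(i+N)\equiv0$. This is impossible, since $0\le i\le(\ell-1-2N)/2$.
\end{proof}

\begin{Prop}\label{atmost2}
We have $w\in\{1,2\}$.
\end{Prop}

\begin{proof}
Suppose that $w=2+\ell s$ with $s\geq1$. We first show that $\ell\mid s$. Let $\phi^*:=\eta^{-2\ell s}\phi$, which has weight $2$, and let $f:=\eta^{2N+4}$. Let $\Pi$ select the terms with $n\equiv0\pmod\ell$. We have
\[
\frac{\eta(\tau)^\ell}{\eta(\ell\tau)}=\exp(-\ell G),\qquad G:=\sum_{n\geq1}\sum_{\ell\nmid d}\frac{q^{nd}}d .
\]
The coefficients of $\Pi\phi$ are divisible by $\zeta^\ell-1$. Hence $\Pi\phi^*\equiv2\ell s\,\Pi(G\phi^*)$ modulo $(\ell^2,\zeta^\ell-1)$.

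Let $P:=Nx^{N+\ell-1}-(N-1)x^N$. For integers $x$ we have $P(x+\ell)\equiv P(x)\pmod{\ell^2}$ and $P(x)\equiv x^N\pmod\ell$. Therefore
\[
\Pi P[\phi^*]\equiv2\ell s\,\Pi(G\upsilon_N^*)\pmod{\ell^2},
\]
where $\upsilon_j^*:=U_j[\phi^*]$. Each $\Pi(x^j[\phi^*])$ is divisible by $\ell$, so monomials containing $t$ contribute multiples of $\ell^2$. The left side is thus congruent to $\Pi(N\upsilon^*_{N+\ell-1}-(N-1)\upsilon_N^*)$.

The identity \eqref{rec2}, applied to $\phi^*$, shows that the $\upsilon_j^*$ are modular. By \eqref{reflect}, $\upsilon^*_{N+\ell-1}=\ell fg_1$, where $g_1$ is an $\ell$-integral modular form of weight $\ell-1$. Also $\upsilon_N^*$ is a unit times $f$. We have $\Pi f\equiv\ell f_1^\ell\pmod{\ell^2}$, where $f_1:=\mathcal Vf/\ell$ is $\ell$-integral of weight $N+2$. So $s\,\Pi(Gf)$ is congruent modulo $\ell$ to a combination of $(1-\Theta^{\ell-1})(fg_1)$ and $f_1^\ell$. It follows that
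\begin{equation}\label{lowweight}
s\,\Pi(Gf)/f\ \text{ is congruent to a modular form of weight }\ell^2+\ell-2 .
\end{equation}

On the other hand, $\Theta^{\ell-1}f\equiv f$ and $\Theta G\equiv(E_2^\ell-E_2)/24$. The Leibniz rule gives
\[
\frac{\Pi(Gf)}f\equiv-\frac1f\sum_{i=1}^{\ell-1}(-1)^i\,\Theta^iG\;\Theta^{\ell-1-i}f\equiv\frac{E_{\ell+1}^\ell}{24}\cdot\frac{\Theta^{\ell-2}f}f+g_2,
\]
where $g_2$ is modular of weight $\ell^2-1$. Here $\Theta^{\ell-2}f/f$ is a nonzero modular form modulo $\ell$. So the first term on the right is not congruent to any form of weight less than $\ell^2+\ell$. Comparison with \eqref{lowweight} shows that $\ell\mid s$.

Thus $w\geq\ell^2+2$. Put $\hat e(a):=\sum_je(j)\zeta_\ell^{aj}\in\R$. Its mean over $a\ne0$ is $2w-2N/(\ell-1)\geq2\ell^2$. After a Galois conjugation, $M:=|\hat e(1)|=\max_{a\neq0}|\hat e(a)|\geq2\ell^2$. Take $1\le\delta\le\ell-1$. Modulo $q^\ell$ we have
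\[
F_e=\exp\Bigl(-\sum_{n<\ell}b_nq^n\Bigr),\qquad b_n=\sum_{d\mid n}\frac{\hat e(d)}d .
\]
Write $\exp(-\sum_{2\le n<\ell}b_nq^n)=\sum d_jq^j$. The vanishing of $[q^\delta]F_e$ says that
\[
\sum_{j\le\delta}d_j\frac{\delta!}{(\delta-j)!\,(-b_1)^j}=0 .
\]
Let $\rho:=\delta/M$. Then $\rho\le0.08$ and $M\rho^2\le1/2$, so $|b_2|\rho^2\le0.75$ and $\sum_{n\geq3}|b_n|\rho^n<0.06$. The terms coming from $\cosh(b_2q^2)$ contribute at least $1$ to the sum. All others contribute at most $e^{0.81}-\cosh0.75<1$ in absolute value. This is a contradiction.
\end{proof}

\begin{Lemma}\label{wiener}
For $a\ne0$ we have $\nu(a):=\sum_{\ell\nmid n}\hat e(na)/n^2\geq0$. Moreover $\sum_{a\neq0}|\hat e(a)|<10\ell$.
\end{Lemma}

\begin{proof}
The Fourier series of $\mathbb B$ gives $\ord(a/\ell)=\nu(a)/(4\pi^2)+h/(24\ell^2)$, so the first claim is Lemma~\ref{support}\,(2). By M\"obius inversion,
\[
\sum_{a\ne0}|\hat e(a)|\le\frac{15}{\pi^2}\sum_{a\neq0}\nu(a)\le\frac52\sum_{a\ne0}\hat e(a)=\frac52(2w\ell-h)<10\ell.\qedhere
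\]
\end{proof}

\section{Weight $2$ theta quotients}\label{wt2}

This section is devoted to the following result.

\begin{Prop}\label{limit}
Fix a theta quotient $\phi$ of rank $r$ with $w\in\{1,2\}$. Suppose that for infinitely many primes $\ell$ there is $\bb\in\Z^r$ such that $\phi(z\bb;\tau)$ is admissible at $\ell$. Suppose also that the length of the shortest nonzero vector of
\[
\Lambda:=\{\bp\in\Z^r:\bp\cdot\bb\equiv0\pmod\ell\}
\]
tends to infinity with $\ell$. Then $h\in\{4,6,8,10,14\}$.
\end{Prop}

By Weyl's criterion the points $a\bb/\ell$ become dense modulo $\Z^r$, so $\ord\geq0$ by Lemma~\ref{support}. In view of Lemma~\ref{wt1}, we assume that $w=2$.

From now on $\ell$ is large, and implied constants may depend on $\phi$. We use Lemma~\ref{weil} with a fixed $\epsilon\le1/100$ that is small in terms of $\phi$. A \emph{lift} is a vector of $\Z^r$ congruent modulo $\ell$ to a nonzero multiple of $\bb$. We may replace $\bb$ by any lift. A lift $\bb'$ is \emph{short} if $|\bb'|\le\epsilon_0\sqrt\ell$, where $\epsilon_0>0$ is fixed so that this implies $2B(\bb')<\ell$.

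\subsection{Ranks one and two}

\begin{Lemma}\label{rankone}
If $\bb'$ is a short lift and $\psi(z;\tau):=\phi(z\bb';\tau)$ has no poles, then $h\in\{4,6,8,10,14\}$.
\end{Lemma}

\begin{proof}
A nonzero Jacobi form of index $m\ell$ has $2m\ell<\ell^2$ zeros. So $\mathcal V\psi=0$ by Lemma~\ref{support}, and the coefficients of $\psi$ satisfy
\begin{equation}\label{growth}
C(\ell^2n,\ell x)=\mp\ell\,C(n,x).
\end{equation}
Those with $x^2=4mn$ take finitely many values, so they vanish. Thus the theta components of $\psi$ are cusp forms of weight $3/2$ and level prime to $\ell$.

Write $C=C'+C''$, where $C'$ comes from unary theta series and $C''$ from their orthogonal complement. The Shimura correspondence \cite{Shimura} and the Ramanujan bound in weight $2$ give $C''(\ell^{2j}n,\ell^jx)=o(\ell^j)$ as $j\to\infty$. For sufficiently divisible $j$ we have $C'(\ell^{2j}n,\ell^jx)=\ell^jC'(n,x)$. So \eqref{growth} forces $C=C'$, and Lemma~\ref{unary} applies.
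\end{proof}

For a lattice $\Gamma\subset\Z^r$, call $\bx_0\in\Gamma^*$ \emph{regular} if the quadratic form $n_0s^2+s\,\bx_0\cdot\gamma+B(\gamma)$ in $(s,\gamma)\in\Z\times\Gamma$ is nondegenerate.

\begin{Lemma}\label{ranktwo}
Let $\Gamma\subset\Z^r$ be a primitive lattice of rank two and covolume $L$. Suppose that $\bb\in\Gamma$ and that $\phi|_\Gamma$ has no poles. Then a short lift exists in each of these cases.
\begin{enumerate}
\item $L\ll\ell^{0.16}$.
\item $\ell^{0.16}\ll L\ll\ell^{0.17}$, and there is a regular $\bx_0$ of bounded length such that $c(s^2n_0,s\,\bx_0\cdot\bb)\neq0$ for $\gg\ell^{0.03}/\log\ell$ primes $s\asymp\ell^{0.03}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The form $B|_\Gamma$ is positive definite. We claim that $\phi_{n_0}|_\Gamma$ has a regular exponent. Choose coordinates $Z$ in which $B(2\pi i\bz)=Z_1^2+Z_2^2$. If the claim fails, then $\phi_{n_0}|_\Gamma$ is an eigenfunction of the Laplacian with eigenvalue $4n_0=(N+2)/3$. Its Taylor series is $P(Z)\bigl(1+(Z_1^2+Z_2^2)/12+\cdots\bigr)$ with $P$ homogeneous of degree $N$. So $P$ is harmonic and the eigenvalue is $(N+1)/3$, a contradiction. In case (1) we let $\bx_0$ be a regular exponent and use only $s=1$.

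Assume that there is no short lift. Suppose that $0\neq\bp\in\Gamma^*$ and $\bp\cdot\bb\equiv0$. Rotating $L\bp$ through a right angle gives a lift or a vector of $\ell\Gamma$, so $|\bp|\gg\sqrt\ell/L$. Put $R:=\ell^{0.499}/L$. The coefficients $C(n,\bx)$ of $\phi|_\Gamma$ are supported on $|\bx|\ll\sqrt n$. Hence $c(n,\bx\cdot\bb)=C(n,\bx)$ for $n\ll R^2$ and $|\bx|\ll R$.

In particular $C(s^2n_0,s\bx_0)\neq0$. By the elliptic transformation law and Lemma~\ref{support}, the number
\[
\bigl(s\,\bx_0\cdot\bb+B(\gamma,\bb)\bigr)^2-4B(\bb)\bigl(n_0s^2+s\,\bx_0\cdot\gamma+B(\gamma)\bigr)
\]
is not a nonzero square modulo $\ell$ for any $\gamma\in\Gamma$ with $|\gamma|\le R$. Let $\gamma_1$ be a shortest vector of $\Gamma$, so that $|\gamma_1|\ll\sqrt L$. Let $t\colon\Gamma\to\F_\ell$ be linear with $t(\bb)=0$ and $t(\gamma_1)=1$. The displayed number is $s^2f(t(\gamma)/s)$ for a polynomial $f$. The determinants of $B|_\Gamma$ and of the ternary form above are nonzero, have bounded denominators, and are $O(L^2)$. So they are prime to $\ell$, and $f$ is quadratic with nonzero discriminant.

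Replacing $\gamma$ by $\gamma+js\gamma_1$ for $j\le H$, we see that $t(\gamma)/s$ is bad whenever $|\gamma|\le R/2$. In case (2), omit the $\gamma\in s\Gamma$. The resulting bad points are distinct, because $|s'\gamma-s\gamma'|=o(\sqrt\ell)$ and there is no short lift. Each $s$ gives $\gg R^2/L=\ell^{0.998}/L^3$ of them. In both cases there are more than $\ell^{0.51}$ bad points, contrary to Lemma~\ref{weil}.
\end{proof}

\subsection{Quotients without poles}

\begin{Lemma}\label{nopoles}
If $\phi$ has no poles, then a short lift exists.
\end{Lemma}

\begin{proof}
The theta components have weight $2-r/2$, so $r\le4$. The case $r=1$ is trivial, and $r=2$ is Lemma~\ref{ranktwo}. Let $r\in\{3,4\}$, and suppose that there is no short lift. The successive minima $\lambda_i$ of $\Lambda$ satisfy $\lambda_1\to\infty$ and
\begin{equation}\label{minima}
\lambda_1\cdots\lambda_r\asymp\ell,\qquad\lambda_1\cdots\lambda_{r-1}\gg\sqrt\ell,\qquad\lambda_1\cdots\lambda_{r-2}\geq\ell^{0.1}.
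\end{equation}
For the second bound, take the cross product of the first $r-1$ minimal vectors. For the third, apply Lemma~\ref{ranktwo} to the orthogonal complement of the first $r-2$.

Let $B^*$ be the form dual to $B$. If $r=4$, then $C(n,\bx)$ is supported on $n=B^*(\bx)$. If $r=3$, it is supported on $n=B^*(\bx)+\rho d^2$, with $d\in\Z$ and $\rho$ in a finite set. Put $\bv=\bx$ or $\bv=(\bx,d)$, and write $n=Q(\bv)$ for a suitable fixed $\rho$. Then $C(Q(\bv),\bx)\neq0$ for all $\bv$ in some coset of a sublattice of $\Z^4$. Consider the $\asymp R^4$ vectors of this coset with $|\bv|\le R:=\ell^{0.45}$.

We first show that $c(Q(\bv),\bx\cdot\bb)\ne0$ for almost all of them. If this fails for $\bv$, then $C(Q(\bv),\bx+\bp)\neq0$ for some nonzero $\bp\in\Lambda$ with $|\bp|\ll R$. The number of nonzero $\bp\in\Lambda$ with $|\bp|\le Y$ is $\ll\sum_{j=1}^rY^j/(\lambda_1\cdots\lambda_j)$.

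If $r=3$, we get $B^*(\bx+\bp)-B^*(\bx)=\rho d^2-\rho'd'^2$. By the divisor bound, each $\bp$ accounts for at most $R^{3+o(1)}$ vectors $\bv$. By \eqref{minima} the total is $o(R^4)$. If $r=4$, let $\bp'\in\Lambda$ be the primitive vector in the direction of $\bp$. Then $\bx$ lies on a hyperplane that contains $O(R^3/|\bp'|)$ of our vectors. Each $\bp'$ has $O(R/|\bp'|)$ relevant multiples, so the proportion lost is
\[
\ll\sum_{\bp'}\frac1{|\bp'|^2}\ll\frac1{\lambda_1^2}+\frac{\log\ell}{\lambda_1\lambda_2}+\frac R{\lambda_1\lambda_2\lambda_3}+\frac{R^2}\ell=o(1).
\]

It remains to show that $\Delta(\bv)=(\bx\cdot\bb)^2-4B(\bb)Q(\bv)$ is a nonzero square for a positive proportion of the $\bv$, since this contradicts Lemma~\ref{support}. The form $\Delta$ has rank three on $\F_\ell^4$, and it vanishes for $O(R^3)$ of our vectors. The Fourier coefficients of its Legendre symbol are supported on the annihilator $\Lambda'\subset\Z^4$ of its radical. By Gauss sums, the coefficient at $\xi$ is $O(\ell^{-1})$ if the dual form satisfies $Q^*(\xi)\equiv0$, and $O(\ell^{-2})$ otherwise.

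A fixed linear map embeds $\Lambda'$ with bounded index in $\Lambda$ or $\Lambda\times\Z$. So the minima of $\Lambda'$ are $O(\sqrt\ell)$, and it has $O(\ell^{1.24})$ vectors of length at most $\ell^{0.56}$. Its shortest vector has length $O(\ell^{1/4})$, and so is not isotropic modulo $\ell$. Each line parallel to it contains at most two isotropic vectors in this range, which leaves $O(\ell^{0.93})$ isotropic vectors. By Poisson summation, the mean of the Legendre symbol against a smooth weight at scale $R$ is $O(\ell^{-0.07})$.
\end{proof}

\subsection{Quotients with poles}
Lemmas~\ref{rankone} and~\ref{nopoles} prove Proposition~\ref{limit} when there are no poles. Now suppose that $\phi$ has poles. They are simple by Lemma~\ref{mult}. Choose pairwise nonparallel vectors $\beta_i\in\Z^r$, one for each polar direction, such that the poles lie on $\beta_i\cdot\bz\in\Z+\Z\tau$.

For a polar hyperplane $X$ we call $\phi_X$ a \emph{residue}. It has weight one. If $X$ passes through the origin, then $\phi_X$ is a theta quotient with the same $h$, and Lemma~\ref{wt1} finishes the proof. \emph{So we assume that no pole passes through the origin.} The poles of the residues are the cosets of codimension two with $\mu=-2$. We call these \emph{crossings}. They are never real.

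On a line in the direction $\bv$, the divisor of $\phi$ has degree $2B(\bv)$. Consequently,
\begin{equation}\label{transverse}
\text{if $0\ne\bv\in\Z^r$ and $B(\bv)=0$, then $\beta_i\cdot\bv\neq0$ for some $i$.}
\end{equation}

\begin{Lemma}\label{rankthree}
We have $r\le3$.
\end{Lemma}

\begin{proof}
Let $\beta$ be a polar direction with $B|_{\beta^\perp}\ne0$. Then this form has rank at most two, and the residues in this direction are constant along its radical. For a holomorphic residue this follows from the theta decomposition. Otherwise, by Lemma~\ref{mult}, each polar direction of the residue is a linear factor of $B|_{\beta^\perp}$. The residue then has no poles along the radical, and the claim follows again.

Suppose that $r\geq4$, and note that $B\neq0$ by Lemma~\ref{support}. We claim that there are polar directions $\beta,\beta'$ whose residues are constant along vectors $\bv\in\beta^\perp$ and $\bv'\in\beta'^\perp$, where $\beta'\cdot\bv\neq0$ and $\beta\cdot\bv'\neq0$.

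If the radical of $B$ has dimension at least two, then \eqref{transverse} gives $\beta,\beta'$ that are independent on it, and we take $\bv,\bv'$ in the radical. If it has dimension one, then \eqref{transverse} gives $\beta$ for which $B|_{\beta^\perp}$ has rank $r-1\geq3$, which is impossible. If $B$ is nondegenerate, take any $\beta$, take $\bv\neq0$ in the radical of $B|_{\beta^\perp}$, take $\beta'$ from \eqref{transverse}, and take $\bv'\neq0$ in the radical of $B|_{\beta'^\perp}$. The forms $B(\bv,\cdot)$ and $B(\bv',\cdot)$ are nonzero multiples of $\beta$ and $\beta'$, so $\beta\cdot\bv'\neq0$. This proves the claim.

Consider the factors of $\phi$ whose $\alpha_i$ lie in the plane $\langle\beta,\beta'\rangle$ but are not parallel to $\beta$. Write them as $\theta(s_it+t_iu)^{e_i}$ with $t_i>0$, where the coordinate $t$ is proportional to $\beta\cdot\bz$. On a real pole $t=t_0$, their product has no zeros or poles in $u$. Counting zeros on $\im u=\im\tau/d$ gives $\sum_{d\mid t_i}t_ie_i=0$ for all $d$. Hence $\sum_{t_i=d}e_i=0$ for all $d$, and these factors cancel on $t=0$ as well.

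Let $X$ be the intersection of $t=0$ with a pole in the direction $\beta'$. We have just seen that $\mu(X)=\mu(\{t=0\})\geq0$. But $\mu(X)=-1$, because the residue along that pole is constant in the direction $\bv'$.
\end{proof}

Since no crossing is real, we have partial fraction decompositions
\begin{equation}\label{partial}
\phi_n=P+\sum_i\frac{A_i}{1-\bzeta^{\beta_i}}.
\end{equation}
Here $P$ and the $A_i$ are Laurent polynomials of degree $O(n)$, and $A_i(1)=0$. Modulo $1-\bzeta^{\beta_i}$, the polynomial $A_i$ is given by the coefficients of $q^n$ in the real residues. Put $g_i:=\beta_i\cdot\bb\in\F_\ell^\times$. Up to a constant, the $i$-th fraction contributes $\sigma_i(x/g_i)$ to $c(n,x)$. Here $\sigma_i$ is a step function on $\Z/\ell\Z$, and each exponent $\bx$ of $A_i$ produces a jump at $\bx\cdot\bb/g_i$.

\begin{Lemma}\label{steps}
Let $n\not\equiv0\pmod\ell$, where $n$ may depend on $\ell$. Suppose that the $A_i$ have boundedly many terms and that $P$ has $o(\sqrt\ell)$ terms. Then the $\sigma_i$ can be normalized so that each interval on which some $\sigma_i$ is a nonzero constant has length at most $C_1\sqrt\ell$, where $C_1$ depends only on $\phi$. In particular, for each exponent $\bx$ of $A_i$ there is another exponent $\bx'$ of $A_i$ with
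\begin{equation}\label{partner}
\bx-\bx'+j\beta_i\in\Lambda\qquad\text{for some }|j|\le C_1\sqrt\ell.
\end{equation}
\end{Lemma}

\begin{proof}
Outside $o(\sqrt\ell)$ points, $c(n,x)=c_0+\sum\sigma_i(x/g_i)$ with $c_0$ constant. By Dirichlet's theorem there is $g\neq0$ such that every $g/g_i$ has a representative of size $o(\ell/H)$. For all but $o(\ell)$ values of $x$, the function $c(n,\cdot)$ is then constant on $x,x+g,\dots,x+Hg$. By Lemmas~\ref{weil} and~\ref{support}, it vanishes at all but $o(\ell)$ points.

As $\Lambda$ has no bounded nonzero vectors, the pair $(x/g_i,x/g_j)$ becomes equidistributed for $i\neq j$. Discard the steps of length $o(\ell)$ and compare variances. We find that each $\sigma_i$ is constant outside $o(\ell)$ points. Normalize these constants to be zero. Then $c_0=0$.

Let $I$ be a longest interval on which some $\sigma_i$ is a nonzero constant, and suppose that $|I|\geq\sqrt\ell$. For $j\ne i$, the lattice $\{(y,y'):yg_i\equiv y'g_j\}$ has covolume $\ell$, and its minimum tends to infinity. So a progression of difference $g_j$ and length at most $|I|=o(\ell)$ meets $g_iI$ in $o(|I|)$ points. Thus $c(n,x)\neq0$ at almost all points of $g_iI$. Almost all points of $I$ are then bad for $f(t)=g_i^2t^2-4mn$, and Lemma~\ref{weil} bounds $|I|$.
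\end{proof}

Apply this with $n=n_0$, and let $L_\nu$ run over the lengths of the maximal intervals on which $\sigma_i$ is a nonzero constant. Their endpoints give
\begin{equation}\label{relations}
A_i=\sum_\nu c_\nu(\bzeta^{\bx_\nu}-\bzeta^{\bx'_\nu}),\qquad \bp_\nu:=\bx_\nu-\bx_\nu'+L_\nu\beta_i\in\Lambda .
\end{equation}
We call the $\bp_\nu$ the \emph{polar relations}. For each $i$ some $L_\nu$ tends to infinity, since otherwise these $\bp_\nu$ would vanish and there would be no pole. Such a $\bp_\nu$ is not parallel to $\beta_i$, so $r\geq2$. Let $L\ll\sqrt\ell$ be the largest $L_\nu$ over all directions.

If a lattice $\Gamma$ contains a lift and is orthogonal to all polar relations, then $\phi_{n_0}|_\Gamma$ is a Laurent polynomial. So $\phi|_\Gamma$ has no real poles, and hence no poles.

We locate the exponents of $P$ by moving the point $\by$ of expansion. The coefficient of a monomial is zero when $\mathcal E(\by)<0$. It changes only when $\by$ crosses a \emph{wall} $\beta_i\cdot\by=\kappa\in\Z$. The change is a combination of the coefficients, in the residues on that wall, of the monomial belonging to the restriction of $\mathcal E$. If $|\bx|/\sqrt n$ is large, we reach $\mathcal E<0$ at distance $O(\sqrt n)$ from the origin. So such a monomial occurs in the expansion near $0$ only if some wall contributes to it at a point $|\by|\ll\sqrt n$.

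The same method applies to a residue. By Lemma~\ref{mult}, a wall of a residue contributes only to monomials whose function $\mathcal E$ vanishes identically on that wall.

\begin{Lemma}\label{nocrossing}
There are no crossings.
\end{Lemma}

\begin{proof}
Suppose that a real residue in the direction $\beta$ has a pole on the wall $\beta'\cdot\by=\kappa\neq0$. On $\beta^\perp$ we can write $B(\by)=(\beta'\cdot\by)(\bu\cdot\by)$. In the coefficient of $q^n$, this wall contributes only to the exponent
\begin{equation}\label{tip}
-(n/\kappa)\beta'-\kappa\bu\pmod{\Q\beta}.
\end{equation}
The contribution is a periodic function of $n$ and is not identically zero. Note that every crossing lies on poles in two directions, and both residues have poles.

Let $r=2$. Fix such a wall, and fix a large $n$ for which it contributes. The other exponents are $O(\sqrt n)$ or come from other walls with $|\kappa|\ll\sqrt n$. So they are at distance $\gg n$ from \eqref{tip}. Thus \eqref{partner} gives a vector of $\Lambda$ of length $O(\sqrt\ell)$ whose component transverse to $\beta$ is $\asymp n$. Its determinant with a polar relation is $o(\ell)$, and hence zero. So $L_\nu\ll\sqrt\ell/n$ for the relations in the direction $\beta$. As $n$ is arbitrary, $L_\nu=o(\sqrt\ell)$. The same holds for $\beta'$. This gives two independent vectors of $\Lambda$ with determinant $o(\ell)$, which is impossible.

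Let $r=3$, and let $X$ be a crossing, with direction $\bv$. Then $B(\bv)=0$, so by \eqref{transverse} some pole $Y$ meets $X$ transversally. The point of intersection has $\mu=-2$, since $\phi_X$ is constant. So $\phi_Y$ has a pole $X'$, whose direction $\bv'$ is not parallel to $\bv$. Thus three independent polar directions have residues with poles.

For a real residue with a pole $X$, the form $B|_{\beta^\perp}$ cannot have rank one. Otherwise the residue would be constant along $\bv$, and $\ord$ would equal $h/24$ on $\R\bv$. But we can move $X'$ by $\mathrm{SL}_2(\Z)$ so that the line $\by+\R\bv'$, on which $\ord$ vanishes, lies in the plane $\langle\bv,\bv'\rangle$. It then meets $\R\bv$, a contradiction. So $B|_{\beta^\perp}$ is indefinite or zero. In the first case we move $\by$ in a negative direction, and find that all exponents of the residue have the form \eqref{tip} with $|\kappa|\ll\sqrt n$. In the second case all nonzero exponents have this form, with $\bu=0$.

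Take $n=sn_1$, where $n_1$ is fixed and $s\asymp\ell^{0.17}$ is a prime congruent to $-1$ modulo a sufficiently divisible fixed integer. In \eqref{tip}, either $\kappa$ or $n/\kappa$ is bounded. A holomorphic residue of nonzero index is a combination of definite binary theta series, and so has no term $q^n$. One of index zero has a single exponent. Hence the $A_i$ have boundedly many terms. Their exponents have the form $s\bu_1+\bu_0$, with $(\bu_1,\bu_0)$ in a finite set. Modulo $\Q\beta_i$, a nonzero $\bu_1$ determines $\bu_0$.

Now move $\by$ first in $\R^3$ and then inside a wall. This shows that all exponents of $\phi_n$ lie within $O(\sqrt n)$ of finitely many planes. So $P$ has $O(n^{5/2})=o(\sqrt\ell)$ terms, and Lemma~\ref{steps} applies.

Let $\beta$ be one of our three directions, and scale $\bb$ so that $\beta\cdot\bb\equiv1$. Choose $n_1$ so that a fixed wall contributes for all our $s$. We may take the exponents of the corresponding $A_i$ to be distinct modulo $\Z\beta$. For a positive proportion of the $s$, the exponent \eqref{tip} has the same partner in \eqref{partner}, and this partner has a different $\bu_1$ modulo $\Q\beta$. So there are fixed vectors $\bv_1\notin\Q\beta$ and $\bv_0$ such that
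\[
(s\bv_1+\bv_0)\cdot\bb\equiv j_s\pmod\ell,\qquad j_s\ll\sqrt\ell .
\]
The fractions $(j_s-j_{s'})/(s-s')$ are all congruent modulo $\ell$, and their size forces them to be equal, say to $j/d$ in lowest terms. All these primes $s$ are congruent modulo $d$, so $d$ is bounded by the Brun--Titchmarsh inequality. Hence $|j|\ll\ell^{0.33}\log\ell$. A bounded multiple of $d\bv_1-j\beta$ lies in $\Lambda$, so $|j|\to\infty$. The three directions thus give three independent vectors of $\Lambda$ with determinant $o(\ell)$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{limit}]
All residues are now holomorphic. They also have nonzero index. To see this, scale $\bb$ so that $g_i=1$. For bounded $a$, the points $a\bb/\ell$ approach every real pole in the direction $\beta_i$, and $A_i$ is $O(L/\ell)$ at these points by \eqref{relations}. So no real residue has a constant leading coefficient.

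By the Serre--Stark theorem, each residue is therefore a finite sum of series
\[
\sum_{\bu\in\Z^2}\varphi(\bu)q^{Q(\bu)}\bzeta^{\pi(\bu)},
\]
with $\varphi$ periodic, $Q$ positive definite, and $\pi$ linear. Let $s$ be a prime congruent to $-1$ modulo a sufficiently divisible fixed integer. Then $Q(\bu)=s^2n_0$ forces $s\mid\bu$. Using the parity of $\phi$, we obtain
\begin{equation}\label{dilate}
\phi_{s^2n_0}=P_s+\sum_i\pm\frac{A_i(\bzeta^s)}{1-\bzeta^{\beta_i}},
\end{equation}
with the $A_i$ of \eqref{relations}.

We claim that $P_s$ has at most $s^{2+o(1)}$ exponents outside a ball of radius $O(s)$. The fractions in \eqref{dilate} and the walls through the origin involve boundedly many lines, and these contain $O(s^2)$ exponents of $P_s$. For a wall $\beta\cdot\by=\kappa\ne0$, fix $\be$ with $\beta\cdot\be=1$. A contributing monomial is determined by $\kappa$ and by some $\bu$ with $|\bu|\ll s$, and
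\[
\kappa\bigl(\bx\cdot\be+\kappa B(\be)\bigr)=Q(\bu)-s^2n_0,\qquad|\kappa|\ll s .
\]
The divisor bound proves the claim.

Let $L$ be attained by $\bp=\bx_1-\bx_1'+L\beta$. Scale $\bb$ so that $\beta\cdot\bb\equiv1$, and let $y$ be the starting point of the corresponding interval. Let $s$ run over our primes in $[S,2S]$, where $S\le\ell^{0.17}$ and $S^2L=o(\ell)$. Passing from $n_0$ to $s^2n_0$ dilates each interval by $s$.

For all but boundedly many $s$, the dilated intervals in a given direction are disjoint. Indeed, suppose that two of them, starting at $y_1$ and $y_2$, overlap for two primes $s,s'$. Then $s(y_1-y_2)\equiv j$ and $s'(y_1-y_2)\equiv j'$ with $j,j'\ll SL$. So $s'j=sj'$, and $y_1-y_2$ is congruent to an integer of size $O(L)$. In that case dilation preserves disjointness.

As in Lemma~\ref{steps}, the additive constant in $c(s^2n_0,\cdot)$ vanishes, and the other directions meet $I_s:=[sy,sy+sL)$ in $o(SL)$ points. Therefore
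\begin{equation}\label{nonzero}
c(s^2n_0,x)\neq0\quad\text{for $x\in I_s$, except at these points and at images of exponents of $P_s$.}
\end{equation}

Suppose that $L\geq\ell^{0.17}$, and define $S$ by $LS^2=\ell^{0.501}$. The exponents of $P_s$ outside the ball number $o(SL)$. If $r=2$ or $L\geq\ell^{0.26}$, so do the $O(S^r)$ exponents inside it. Otherwise, suppose that two exponents $\bx,\bx'$ in the ball have images in $I_s$. Then $\bp':=\bx-\bx'+j\beta\in\Lambda$ for some $j\ll SL$, and $|\bp\times\bp'|\ll SL\le\ell^{0.39}$. If this cross product is nonzero, it is a short lift. It is orthogonal to all polar relations, since the inner products are $o(\ell)$, and Lemma~\ref{rankone} finishes the proof. If it is always zero, the exponents in question lie in a plane, and they number $O(S^2)=o(SL)$.

So we may assume that $c(s^2n_0,x)\ne0$ for almost all $x\in I_s$. Then $x/s$ is bad for $f(t)=t^2-4mn_0$, for almost all $x\in I_s$. The points $y+j/s$ with $s\nmid j$ are distinct. This gives $\gg LS^2/\log\ell$ bad points, contrary to Lemma~\ref{weil}.

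Finally, let $L<\ell^{0.17}$. Any short lift is orthogonal to all polar relations, so by Lemma~\ref{rankone} it suffices to find one. If $r=2$, we rotate $\bp$ through a right angle. If $r=3$ and two polar relations are independent, we take their cross product.

In the remaining case there is only one polar direction. The lattice $\Gamma:=\bp^\perp\cap\Z^3$ has covolume $\asymp L$ and contains a representative of $\bb$, and $\phi|_\Gamma$ has no poles. If $L\le\ell^{0.16}$, we apply Lemma~\ref{ranktwo}\,(1). Otherwise take $S=\ell^{0.03}$. The $P_s$ have $O(S^4)=o(L)$ exponents in total. By \eqref{nonzero}, almost all $0<j<L$ satisfy $c(s^2n_0,s(y+j))\ne0$ for all the $s$ under consideration. The restriction $\bx_0$ of $\bx_1+j\beta$ to $\Gamma$ is bounded, and it is regular for all but two $j$. So Lemma~\ref{ranktwo}\,(2) applies.
\end{proof}

\section{Proofs of the main results}\label{proofs}

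\begin{proof}[Proof of Theorem~\ref{rigid}]
For $a\neq0$, the numbers $\hat e(a)$ do not depend on the normalization of $e$. By Lemma~\ref{wiener} and Fourier inversion, the function $e$ in \eqref{Fe} differs from its mean $-k/\ell$ by less than $10$. The number of the $\pm a_i$ congruent to $j$ differs from $-e(j)$ by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Suppose that $p_k$ has a congruence of Macdonald type modulo $\ell$. Write $k+h=\ell t$ with $0\le h<\ell$. Then $h$ is in our list. The only other possibility would be $h=2$ or $h=12$, and no member of the list reduces to these modulo a prime $\ell\geq5$. If $h\geq4$, then $\ell$ satisfies the condition in Theorem~\ref{known}, because otherwise there is no congruence \cite[Theorems 1 and 2]{LW}.

Define an even function $e_h$ on $\F_\ell$ by the following table. It takes the value $1$ at $\pm j$ for $j\in J_h$, and the value $0$ at all other $j\ne0$.
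\[
\begin{array}{c|cccccccc}
h&0&1&3&4&6&8&10&14\\ \hline
e_h(0)&0&1&1&2&2&2&2&2\\
J_h&\emptyset&\emptyset&\{1\}&\{1\}&\{1,2\}&\{1,2,3\}&\{1,2,3,4\}&\{1,2,3,4,5,7\}
\end{array}
\]
The coefficients of $F_{e_h}$ vanish on every progression on which $p_k$ has a congruence modulo $\ell$. For $h\le3$, the identities of Euler and Jacobi show that a coefficient of $F_{e_h}$ vanishes exactly when the same coefficient of $\prod(1-q^n)^h$ is divisible by $\ell$. For $h\geq4$ we have $24\delta\equiv k$ by \cite{KO}. The products are then specializations of $\eta\theta$ and of the theta blocks for $A_1\oplus A_1$, $A_2$, $B_2$, and $G_2$. Their coefficients vanish on this progression by the Macdonald identities \cite{Macdonald}, as shown in \cite[\S3]{RTW}. That argument uses only the condition on $(h,\ell)$ in Theorem~\ref{known}.

Choose the weights modulo $\ell$ by using each $1\le j\le(\ell-1)/2$ exactly $t-e_h(j)$ times, and using $0$ exactly $\lceil(t-e_h(0))/2\rceil$ times. These numbers are nonnegative and have sum $\lceil k/2\rceil$, and
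\[
\mathcal C_k(\ba;1/\ell;\tau)=F_{e_h}\prod_{n\geq1}(1-q^{\ell n})^{-t}.
\]
So these residues explain all congruences modulo $\ell$. Only primes $\ell\le k+14$ are involved. The Chinese remainder theorem gives positive, decreasing weights with the required residues for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Suppose that for infinitely many $\ell$, some weighted crank explains a congruence modulo $\ell$ that is not of Macdonald type. By \cite{KO} we have $24\delta\equiv k$, so Section~\ref{weight} applies. Let $e$ be normalized as there. Then $w\in\{1,2\}$, and $0<h\le\ell+3$ by \eqref{Nbound}. Lemma~\ref{wiener} gives $\frac1\ell\sum_a|\hat e(a)|<12$.

Green and Sanders \cite{GS} proved that an integer-valued function on a finite abelian group, whose normalized Fourier coefficients have absolute sum at most $M$, is a sum of $O_M(1)$ functions $\pm1_{x+\mathcal G}$ with $\mathcal G$ a subgroup. In $\F_\ell$ this means that $e=e'+c$, where $c$ is an integer and $\sum|e'(j)|$ is bounded. For large $\ell$, the bounds $1\le N\le(\ell+1)/2$ force $c\in\{0,1\}$.

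Suppose that $c=1$. Then $h':=\sum e'(j)=h-\ell$ is odd and at most $3$. By Dirichlet's theorem there is $a\neq0$ such that $aj/\ell$ is within $o(1)$ of an integer for every $j$ in the support of $e'$. Then $0\le\nu(a)=\pi^2h'/6+o(1)$, so $h'\in\{1,3\}$. Since $h'\equiv-k\pmod\ell$, this contradicts our assumption. Hence $c=0$.

Pass to a subsequence along which
\[
\phi(z;\tau)=\eta^{2w}\prod_{i=1}^d\bigl(\theta(2b_iz;\tau)/\eta\bigr)^{e_i},
\]
with $w$, $d$, and the $e_i$ fixed. By a diagonal argument, we may assume that each $\bp\in\Z^d$ satisfies $\sum p_ib_i\equiv0\pmod\ell$ either for all large $\ell$ or for only finitely many. The quotient of $\Z^d$ by the vectors of the first kind is torsion-free, and we identify it with $\Z^r$. Let $\alpha_i$ be twice the image of the $i$-th basis vector. Then $2b_i\equiv\alpha_i\cdot\bb\pmod{2\ell}$ for some $\bb\in\Z^r$, and the quotient \eqref{quotient} satisfies the hypotheses of Proposition~\ref{limit}. So $h\in\{4,6,8,10,14\}$. Since $\ell\mid k+h$, this is a contradiction.
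\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
Suppose that $k+26$ has a prime factor $\ell\equiv11\pmod{12}$ with $\ell>\max(\ell_0,26)$. Then Theorem~\ref{known} gives a congruence that is not of Macdonald type, and no weighted crank explains it. The sum of the reciprocals of these primes diverges, so almost all $k$ have this property.
\end{proof}

\section{Examples and discussion}\label{examples}

\subsection{$k=33$}
This is the first number of colors for which the search in \cite{RTW} did not produce a crank. The congruences of Macdonald type occur modulo $11$, $17$, $41$, $43$, and $47$. They are all explained by any $17$ weights whose residues are, in some order, the following.
\[
\begin{array}{c|c|l}
\ell&h&\text{residues of }a_1,\dots,a_{17}\\ \hline
11&0&0\text{ twice, and each of }1,\dots,5\text{ three times}\\
17&1&0\text{ once, and each of }1,\dots,8\text{ twice}\\
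41&8&4,5,\dots,20\\
43&10&5,6,\dots,21\\
47&14&6,\text{ and }8,9,\dots,23
\end{array}
\]
There is also a congruence modulo $59$, with $h=26$, which is not of Macdonald type.

\subsection{Weight $2$ does occur}
Proposition~\ref{atmost2} is sharp. For $\ell\equiv3\pmod4$, the weight $2$ quotient
\[
\eta(\tau)^3\theta(2z;\tau)=\frac12\sum_{u,v\in\Z}\Bigl(\frac{-4}{uv}\Bigr)u\,q^{(u^2+v^2)/8}\zeta^v
\]
is admissible. Indeed, $\ell\mid u^2+v^2$ forces $\ell\mid v$, and then the terms with $v$ and $-v$ cancel at $\zeta=\zeta_\ell$. This gives further cranks for the congruences with $h=6$ when $k\geq3\ell-6$. So additional colors do produce new cranks, but by Theorem~\ref{main} they explain no new congruences once $\ell>\ell_0$.

\end{document}
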